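\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title[Disjoint cosets in arbitrary groups]{Disjoint cosets in arbitrary groups and \\ the asymptotic form of Sun's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Z.-W. Sun conjectured that among any $k$ pairwise disjoint cosets of finite index in a group, there are two whose indices have greatest common divisor at least $k$. A counterexample was found recently. In this article we determine the correct bound asymptotically: in every group, two of the indices have greatest common divisor at least $k-O(k/\log\log k)$, with an absolute implied constant. The leading term is best possible. No assumption is made on the group or on the subgroups, and the classification of finite simple groups is not used.
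\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sec:Intro}

Let $G$ be a group. By a \emph{disjoint system} in $G$ we mean a finite family of pairwise disjoint cosets $C_i=g_iH_i$, $1\le i\le k$, whose \emph{indices} $n_i:=[G:H_i]$ are finite. Two cosets with coprime indices always meet, so $\gcd(n_i,n_j)\ge2$ whenever $i\ne j$. It is natural to ask how large the largest of these common divisors has to be. The cosets of a single subgroup of index $k$ show that one cannot hope for more than $k$. In 2004, Sun proposed that this example is extremal:

\begin{conj}[{Sun \cite[Conj.~1.2]{Sun}}]\label{conj:Sun}
Every disjoint system of $k\ge2$ cosets satisfies $\gcd(n_i,n_j)\ge k$ for some $i\ne j$.
\end{conj}

The conjecture is Problem~20.99 in the Kourovka Notebook. Sun \cite{Sun} verified it for $k=2$ and for finite $p$-groups, and Zhu \cite{Zhu} did so for $k=3,4$. For $G=\Z$, O'Bryant \cite{OBryant} proved it when $k\le20$, and Fornal and Y.-C.~Sun \cite{FS} recently obtained a lower bound of the shape $k^{1-o(1)}$. In general, however, Conjecture~\ref{conj:Sun} is false. By \cite{Disproof}, a metabelian group of order $432$ contains $73$ pairwise disjoint cosets with indices $216,144,72,\ldots,72$.

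This leaves open what the correct bound is, and even what its order of magnitude is. The methods available for $\Z$ rest on the Chinese remainder theorem, by which two residue classes are disjoint exactly when they are disjoint modulo the greatest common divisor of their moduli. Nothing similar holds in a general group. Two subgroups with disjoint cosets may generate the whole group, and the index of an intersection may involve primes which divide none of the original indices.

We show that Sun's prediction is nevertheless asymptotically correct in all groups.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ with the following property. Suppose that $G$ is any group and that $g_1H_1,\ldots,g_kH_k$, where $k\ge3$, are pairwise disjoint cosets of subgroups of finite index. Then
\[
\max_{i\ne j}\ \gcd\bigl([G:H_i],[G:H_j]\bigr)\ \ge\ k-\frac{ck}{\log\log k}.
\]
\end{thm}

We make three remarks. First, the leading term $k$ cannot be increased, and by \cite{Disproof} the error term cannot be omitted. We do not claim that its size is optimal. Secondly, the case $G=\Z$ sharpens the bound of \cite{FS}. Thirdly, the main term comes from an exact inequality (Proposition~\ref{prop:exact}), and all of the remaining work goes into the error term.

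Let us describe the origin of the tools. Restricting a family of cosets to a coset of one of its own subgroups is the basic step in B.~H.~Neumann's coset counting \cite{Neumann}. We use a randomized version in which left and right cosets are played against each other. We combine a theorem of Feit and Thompson on linear groups \cite{FT} with the eigenvalue multiplicity argument of Sarnak and Xue \cite{SX} and Gowers \cite{Gowers}. On the arithmetic side, discarding moduli with many prime factors and exploiting a prime which dominates the smaller ones are familiar from the work of Erd\H{o}s and Szemer\'edi \cite{ES} and Croot \cite{Croot} on disjoint progressions. The connection between such primes and gaps between divisors is due to Tenenbaum \cite{Ten86}.

The article is organized as follows.

In Section~\ref{Sec:Prel}, we fix notation and state the results that we quote. In Section~\ref{Sec:Rough}, we bound systems whose indices share no large primes. In Section~\ref{Sec:Easy}, we use this to obtain the main term, and we isolate the ``hard'' cosets, which must be shown to be few. Section~\ref{Sec:Gaps} provides a method for counting them. In Sections~\ref{Sec:Many} and~\ref{Sec:Descent}, we show that the divisors of almost all hard indices are severely constrained. In Section~\ref{Sec:Thin}, we deduce that each such index has a suitable divisor in a thin set of integers. One exceptional configuration is treated in Section~\ref{Sec:Blocks}. Theorem~\ref{thm:main} is proved in Section~\ref{Sec:Proof}, and Section~\ref{Sec:Appl} records two consequences.

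\section{Preliminaries}\label{Sec:Prel}

In this section, we collect conventions and a few basic facts.

\subsection{Conventions}
Factoring out the core of $\bigcap_iH_i$ affects neither disjointness nor indices. From now on $G$ is therefore finite. For real $x\ge1$, let $f(x)$ be the supremum of the sizes of disjoint systems, in all groups, satisfying
\begin{equation}\label{eq:gcd}
\gcd(n_i,n_j)\le x\qquad\text{for all } i\ne j .
\end{equation}
Our goal is to prove that $f(x)\le x+O(x/\log\log x)$. We put
\[
L:=\log x,\qquad \ell:=\log\log x .
\]
Whenever these symbols appear, $x$ is assumed to be sufficiently large. All implied constants are absolute. A positive integer is \emph{$z$-smooth} if all of its prime factors are at most $z$, and \emph{$z$-rough} if all of them exceed $z$. The \emph{$z$-smooth part} of an integer is its largest $z$-smooth divisor. We write $\Omega(n)$ for the number of prime factors of $n$, counted with multiplicity.

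\subsection{Orbits}
The \emph{density} of a subset $A$ of a finite set $X$ is $|A|/|X|$.

\begin{lem}\label{lem:density}
Suppose that a finite group $N$ acts transitively on $X$ and on $Y$, and that $U$ is a subgroup of $N$. The following assertions hold:
\begin{enumerate}[{\rm (a)}]
\item Every $N$-orbit in $X\times Y$ has density at least $1/\gcd(|X|,|Y|)$.
\item Every nonempty $U$-invariant subset of $X$ has density at least $1/\gcd(|X|,[N:U])$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): The size of the orbit is divisible by both $|X|$ and $|Y|$.

(b): Apply (a) with $Y=N/U$.
\end{proof}

Let $N_z$ be the subgroup of $G$ generated by all Sylow $p$-subgroups with $p>z$. It is normal, its index is $z$-smooth, and it decreases as $z$ increases. For a disjoint system we put
\[
X_i(z):=N_zH_i/H_i\subseteq G/H_i,\qquad a_i(z):=[G:N_zH_i].
\]
Thus $X_i(z)$ is a transitive $N_z$-set of size $n_i/a_i(z)$, and $a_i(z)$ is a $z$-smooth divisor of $n_i$. If $g\in G$ is uniformly random, then $C_i$ meets $gN_z$ with probability $1/a_i(z)$.

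\begin{lem}\label{lem:orbits}
The following assertions hold:
\begin{enumerate}[{\rm (a)}]
\item If $i\ne j$ and both $C_i$ and $C_j$ meet $gN_z$, then $N_z$ is not transitive on $X_i(z)\times X_j(z)$.
\item If $z<z'$ and $X_i(z)\ne X_i(z')$, then $a_i(z')>z\,a_i(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): We have $(g^{-1}C_i,g^{-1}C_j)\in X_i(z)\times X_j(z)$. If some $u\in N_z$ mapped $(H_i,H_j)$ to this pair, then $gu\in C_i\cap C_j$.

(b): The group $N_z$ permutes the $N_{z'}$-orbits in $X_i(z)$ transitively, and there are $a_i(z')/a_i(z)>1$ of them. Some $p$-element with $p>z$ acts nontrivially, so there are at least $p$ of them.
\end{proof}

\subsection{Two quoted results}
Besides the estimates of Chebyshev and Mertens, we use the following two theorems.

\begin{thm}[Feit and Thompson \cite{FT}]\label{thm:FT}
If a finite group has a faithful complex representation of degree less than $(p-1)/2$, where $p$ is a prime, then its Sylow $p$-subgroup is normal and abelian.
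\end{thm}

\begin{thm}[{Halberstam and Richert \cite{HR}; see also \cite[Chap.~III.3]{TenBook}}]\label{thm:HR}
If $\psi$ is completely multiplicative and $0\le\psi(p)\le\sqrt e$ for every prime $p$, then
\[
\sum_{n\le T}\psi(n)\ll T\exp\Bigl(\sum_{p\le T}\frac{\psi(p)-1}{p}\Bigr)\qquad(T\ge2).
\]
\end{thm}

\section{Indices with coprime rough parts}\label{Sec:Rough}

Every disjoint system satisfies $\sum_i1/n_i\le1$. In this section, we show that large primes which are not shared between the indices may be deleted from this inequality.

\begin{lem}\label{lem:variance}
Suppose that $z>1$, that $X$ and $Y$ are transitive $N_z$-sets, and that $\gcd(|X|,|Y|)$ is $z$-smooth. Let $O\subseteq X\times Y$ be an orbit of density $\delta$, and put $O_y:=\{v\in X\mid(v,y)\in O\}$. If $A\subseteq X$ has density $\alpha$ and $y\in Y$ is uniformly random, then the density of $A\cap O_y$ in $X$ has mean $\alpha\delta$ and variance at most $2\alpha\delta/(z-1)$.
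\end{lem}

\begin{proof}
Let $\chi$ be a common irreducible constituent of $L^2(X)$ and $L^2(Y)$, of degree less than $(z-1)/2$. The image of $N_z$ in this representation is generated by its Sylow $p$-subgroups with $p>z$. By Theorem~\ref{thm:FT}, it is abelian of $z$-rough order. Hence $\chi$ is linear. It is trivial on the point stabilizers of $X$ and $Y$, so its order divides $\gcd(|X|,|Y|)$. Thus $\chi$ is trivial.

Give $X$ and $Y$ the uniform probability measures, and define $\Phi\colon L^2(X)\to L^2(Y)$ by $(\Phi\varphi)(y):=\E_v\,1_O(v,y)\varphi(v)$. This operator is equivariant, $\Phi1=\delta$, $\Phi^*1=\delta$, and $\Phi^*\Phi$ has trace $\delta$. An eigenspace of $\Phi^*\Phi$ in $1^\perp$ with nonzero eigenvalue has no trivial constituent and embeds in $L^2(Y)$. Its dimension is therefore at least $(z-1)/2$, and the eigenvalue is at most $2\delta/(z-1)$. The density in question is $(\Phi1_A)(y)$. Its mean is $\alpha\delta$ and its variance is $\|\Phi(1_A-\alpha)\|^2\le2\alpha\delta/(z-1)$.
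\end{proof}

\begin{prop}\label{prop:exact}
Suppose that the indices of a disjoint system factor as $n_i=d_im_i$, where $d_i\le z/20$ and the $m_i$ are $z$-rough and pairwise coprime. Put $\rho_i:=d_i/a_i(z)$, which is an integer. The following assertions hold:
\begin{enumerate}[{\rm (a)}]
\item If exactly $u$ of the cosets meet $gN_z$, then each of these satisfies $\rho_i\ge\frac34\cdot2^{u-1}$.
\item $\sum_i1/d_i\le1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a): Let $C_i,C_{j_1},\ldots,C_{j_{u-1}}$ be the cosets meeting $gN_z$, and put $X:=X_i(z)$, so that $|X|=\rho_im_i$. By Lemma~\ref{lem:orbits}(a), each $X\times X_{j_t}(z)$ contains an orbit $O$ of density $\delta\le1/2$. Let $A\subseteq X$ have density $\alpha>0$, and let $\varphi(y)$ be the density of $A\cap O_y$. By Lemma~\ref{lem:variance}, some $y$ satisfies
\[
0<\varphi(y)\le\frac{\E\varphi^2}{\E\varphi}\le\frac\alpha2+\frac2{z-1}.
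\]
We start with $A=X$ and apply this for $t=1,\ldots,u-1$. We obtain points $y_t\in X_{j_t}(z)$ and a nonempty subset of $X$ of density at most
\[
2^{1-u}+\frac4{z-1}\le2^{1-u}+\frac1{4\rho_i}.
\]
This subset is invariant under $N_z\cap U$, where $U$ is the stabilizer of $(y_1,\ldots,y_{u-1})$ in $G$.

Let $U_t$ be the stabilizer of $(y_1,\ldots,y_t)$ in $G$. We claim that every prime $p>z$ dividing $[G:U_t]$ divides $m_{j_1}\cdots m_{j_t}$. Indeed, $[G:U_t]=b\cdot\lcm([G:U_{t-1}],n_{j_t})$ for an integer $b\le\gcd([G:U_{t-1}],n_{j_t})$. By induction this greatest common divisor divides $d_{j_t}$. Hence $b\le z$, and the claim follows.

Since $N_z$ is normal, $[N_z:N_z\cap U]$ divides $[G:U]$, so it is coprime to $m_i$. Lemma~\ref{lem:density}(b) now yields $1/\rho_i\le2^{1-u}+1/(4\rho_i)$.

(b): As $\rho_i$ is an integer, (a) gives $\rho_i\ge u$. Hence the sum of $1/\rho_i$ over the cosets meeting $gN_z$ is at most $1$. Now average over $g$.
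\end{proof}

We also need a version in which the meaning of ``rough'' depends on the coset.

\begin{prop}\label{prop:mixed}
Suppose that the indices of a disjoint system factor as $n_i=d_im_i$, where $d_i\le x$, $m_i$ is $40d_i$-rough, and the $m_i$ are pairwise coprime. Then $\sum_i1/d_i\ll\ell^3$.
\end{prop}

\begin{proof}
Put $z_i:=40\cdot2^{\lfloor\log_2d_i\rfloor}$. Proposition~\ref{prop:exact} applies to the cosets with any given value of $z_i$. In particular, those with $d_i<L^{20}$ contribute $O(\ell)$. The other $d_i$ lie in $O(\ell)$ intervals $[y,y^2)$ with $y\ge L^{20}$. It suffices to assume that all $d_i$ lie in one such interval, and to prove the bound $O(\ell^2)$.

Put $\rho_i:=d_i/a_i(z_i)$. Fix $g\in G$ and let $J$ be the set of $i$ for which $C_i$ meets $gN_{z_i}$. By averaging over $g$, it is enough to show that $\sum_{i\in J}1/\rho_i\ll\ell^2$. By Proposition~\ref{prop:exact}(a), the terms with $\rho_i>L^2$ and a given value of $z_i$ contribute at most $\max_u\,u/\max(L^2,2^{u-2})\ll1/L$. There are $O(L)$ values of $z_i$. It remains to show that only $O(\ell^2)$ elements $i\in J$ have $\rho_i\le L^2$.

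Put $r:=\lceil7\ell\rceil$. We may assume that $|J|>r$. Let $j_1,\ldots,j_r$ be the elements of $J$ with the largest values of $z_j$. Each $d_{j_t}$ has at most one prime factor greater than $y$, so at most $r$ of the $m_i$ fail to be coprime to $\prod_td_{j_t}$. Discard these $i$ as well as $j_1,\ldots,j_r$. For a remaining $i\in J$ with $\rho_i\le L^2$, put
\[
X:=X_i(z_i),\qquad\Pi_i:=X_{j_1}(z_i)\times\cdots\times X_{j_r}(z_i).
\]
Every $C_{j_t}$ meets $gN_{z_i}$, and $\gcd(|X|,|X_{j_t}(z_i)|)$ divides $\rho_i$. By Lemmas~\ref{lem:orbits}(a) and~\ref{lem:density}(a), there is an orbit $O^t\subseteq X\times X_{j_t}(z_i)$ of density $\delta_t\in[L^{-2},1/2]$.

Choose $(v_1,\ldots,v_r)\in\Pi_i$ uniformly at random, and let $\alpha_t$ be the density of $O^1_{v_1}\cap\cdots\cap O^t_{v_t}$ in $X$, with $\alpha_0=1$. As long as $\alpha_{t-1}\ge1/\rho_i$, Lemma~\ref{lem:variance} and Chebyshev's inequality show that
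\[
\tfrac12\alpha_{t-1}\delta_t\le\alpha_t\le\tfrac32\alpha_{t-1}\delta_t\le\tfrac34\alpha_{t-1}
\]
with conditional probability $1-O(L^{-16})$. Since $(3/4)^r<L^{-2}$, with probability at least $1/2$ we have $0<\alpha_t<1/\rho_i$ for some $t$. In that event, Lemma~\ref{lem:density}(b) shows that $m_i$ is not coprime to $[G:U]$, where $U$ is the stabilizer of $(v_1,\ldots,v_r)$ in $G$.

For every tuple, $[G:U]=b\prod_tm_{j_t}$ with an integer $b\le\prod_td_{j_t}<y^{2r}$. The number $b$ has fewer than $2r$ prime factors greater than $y$, so the above event holds for fewer than $2r$ values of $i$. Consequently, at most $4r$ values of $i$ have the same set $\Pi_i$. Finally, $a_{j_t}(z)\le d_{j_t}<y^2$ for $z\le z_{j_t}$. By Lemma~\ref{lem:orbits}(b), $X_{j_t}(z)$ changes at most once as $z$ runs from $y$ to $z_{j_t}$. Hence there are at most $r+1$ different sets $\Pi_i$, and the proof is complete.
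\end{proof}

\section{The ``easy'' cosets}\label{Sec:Easy}

From here until the end of Section~\ref{Sec:Proof}, we fix a disjoint system satisfying \eqref{eq:gcd}. We will constantly use the following reformulation of that condition:
\begin{equation}\label{eq:unique}
\text{an integer greater than $x$ divides $n_i$ for at most one $i$.}
\end{equation}

\begin{defi}
Let $s_i$ be the $x$-smooth part of $n_i$. We call $i$ \emph{hard} if $s_i>x$. A \emph{critical divisor} of $s_i$ is a divisor greater than $x$ all of whose proper divisors are at most $x$.
\end{defi}

Every divisor of $s_i$ greater than $x$ is a multiple of a critical divisor, and critical divisors are at most $x^2$.

\begin{prop}\label{prop:easy}
For every $x\ge1$, at most $x+\pi(20x)$ values of $i$ are not hard. Moreover, $f(x)\le22x^2$.
\end{prop}

\begin{proof}
By \eqref{eq:unique}, at most $\pi(20x)$ of the $n_i$ have a prime factor in $(x,20x]$. To the remaining $i$ which are not hard, we apply Proposition~\ref{prop:exact}(b) with $d_i=s_i$ and $z=20x$. It shows that there are at most $x$ of them. By \eqref{eq:unique}, applied to critical divisors, at most $x^2$ values of $i$ are hard.
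\end{proof}

\section{Gaps and witnesses}\label{Sec:Gaps}

In this section, we set up a method for counting hard $i$. Write $s_i=p_1\cdots p_m$ with primes $p_1\le\cdots\le p_m$.

\begin{defi}
A \emph{gap} of $s_i$ is a product $d=p_1\cdots p_j$, where $0\le j<m$, such that $p_{j+1}>40d$. A critical divisor is \emph{attached} to this gap if it has the form $Ep_{j+1}$ with $E\mid p_{j+2}\cdots p_m$ and $Ed\le x$. A critical divisor is \emph{near} if it is at most $40x$.
\end{defi}

Two gaps $d<d'$ satisfy $d'>40d^2$, so $s_i$ has $O(\ell)$ gaps below $x$. If $Ep_{j+1}$ is attached to $d$, then $E>1$. Hence $E>d$, and so $d\le\sqrt x$. In that case $n_i/d$ is $40d$-rough.

\begin{lem}\label{lem:greedy}
Suppose that $B\mid p_{t+1}\cdots p_m$ and $B\le x<Bp_1\cdots p_t$. Then there is a critical divisor $Ep_{j+1}$, with $j<t$ and $B\mid E\mid p_{j+2}\cdots p_m$, which is near or attached to a gap. In particular, this applies if $B$ is a critical divisor divided by its least prime factor.
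\end{lem}

\begin{proof}
Among the pairs $(E,j)$ with $B\mid E\mid p_{j+2}\cdots p_m$ and $E\le x<Ep_1\cdots p_{j+1}$, choose one with $j\ge0$ minimal. The pair $(B,t-1)$ qualifies. Put $d:=p_1\cdots p_j$. Then $Ed\le x<Ep_{j+1}$. This is clear if $j=0$, and otherwise it holds because neither $(E,j-1)$ nor $(Ep_{j+1},j-1)$ qualifies. Thus $Ep_{j+1}$ is critical. It is near if $p_{j+1}\le40d$, and it is attached to the gap $d$ otherwise.
\end{proof}

Near divisors can be counted directly by \eqref{eq:unique}. For the others we use the following notions.

\begin{defi}
A \emph{marked family} is a set $F$ of hard $i$, together with a choice for each $i\in F$ of a gap $d_i$ to which some critical divisor is attached. Distinct $i,j\in F$ are \emph{linked} by a prime $q$ if $q$ divides both $s_i/d_i$ and $s_j/d_j$. The \emph{cost} of a linked pair is $\min(d_i,d_j)$. A \emph{$q$-witness} of $i$ is an integer $E\le x/d_i$ such that $Eq>x$ and $Eq\mid s_i$.
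\end{defi}

By \eqref{eq:unique}, distinct members of $F$ have no $q$-witness in common.

\begin{lem}\label{lem:witness}
Suppose that $\nu$ critical divisors attached to $d_i$ are given, and that $q$ is a prime factor of $s_i/d_i$. Then $i$ has at least $\nu/2$ distinct $q$-witnesses, each obtained from one of the given divisors by deleting one prime factor.
\end{lem}

\begin{proof}
The given divisors have the form $Ep$, where $p$ is the least prime factor of $s_i/d_i$. If $q\nmid E$, then $E$ is a $q$-witness. If $q\mid E$, then $Ep/q$ is one. This assignment is at most two-to-one.
\end{proof}

\begin{prop}\label{prop:charge}
Suppose that $F$ is a marked family, and that every linked pair can be charged to one of its two members so that the total cost charged to any member is at most $\beta$. Then $|F|\ll x^{2/3}+\ell^3\beta$.
\end{prop}

\begin{proof}
We use the deletion method. By Proposition~\ref{prop:mixed}, there is a constant $c_0$ such that $\sum_{i\in J}1/d_i\le c_0\ell^3$ for every $J\subseteq F$ containing no linked pair. Assume that $|F|\ge x^{2/3}$ and put $\theta:=2c_0\ell^3/|F|$. Since $d_i\le\sqrt x$, we may select each $i$ independently with probability $\theta d_i$. Let $J$ consist of those selected $i$ which are not linked to any selected $j$ with $d_j\le d_i$. Then
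\[
c_0\ell^3\ge\E\sum_{i\in J}\frac1{d_i}\ge\theta|F|-\theta^2\sum_{i\in F}\ \sum_{\substack{j\text{ linked to }i\\ d_j\le d_i}}d_j\ge2c_0\ell^3-2\theta^2\beta|F|.
\]
This gives $|F|\le8c_0\ell^3\beta$.
\end{proof}

\section{Indices with many prime factors}\label{Sec:Many}

In this section, we remove hard $i$ for which $s_i$, or one of its critical divisors, has too many prime factors.

\begin{defi}
Let $i$ be hard. A prime factor of $s_i$ is \emph{relevant} if it is at least as large as some prime factor of some critical divisor of $s_i$. We denote the number of distinct relevant primes by $\omega_i$.
\end{defi}

In a marked family, all prime factors of $s_i/d_i$ are relevant. The product of the prime factors which are not relevant is at most $x$. Hence $s_i$ has at most $\omega_i+2L$ distinct prime factors.

\begin{lem}\label{lem:many}
Let $R=2L$ or $R=\ell^4$. There are $O(\ell^3x/R)$ hard $i$ such that $R^{30}\le\omega_i\le e^R$ and at most $\omega_i/R^{10}$ relevant primes are less than $x^{1/R}$.
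\end{lem}

\begin{proof}
Call a relevant prime \emph{medium} if it lies in $[x^{1/R},\sqrt x]$, and \emph{large} if it exceeds $\sqrt x$. We say that $i$ has type I if it has at least $\omega_i/R^8$ medium primes, and type II otherwise.

For type I, apply Lemma~\ref{lem:greedy} to every product $B$ of two distinct primes from the larger half of the medium primes. This is possible since the product of the smaller half exceeds $x$. A critical divisor has at most $2R$ medium prime factors. We therefore obtain $\gg\omega_i^2/R^{18}\ge\omega_iR^{12}$ distinct critical divisors.

For type II, all but at most $2\omega_i/R^8$ relevant primes are large. Call the $\lfloor\omega_i/R^3\rfloor$ largest ones \emph{top} primes. Apply Lemma~\ref{lem:greedy} with $B$ a top prime and with $p_1,\ldots,p_t$ the prime factors smaller than all top primes. Each resulting critical divisor contains exactly one top prime, so we obtain $\gg\omega_i/R^3$ of them.

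By \eqref{eq:unique}, there are only $O(x/R)$ values of $i$ for which at least half of these divisors are near. For every other $i$, choose a gap $d_i$ to which a proportion $\gg1/\ell$ of them is attached. This gives one marked family for each type. By Lemma~\ref{lem:witness}, for every prime $q\mid s_i/d_i$ the number of $q$-witnesses of $i$ is at least $\omega_iR^{10}$ for type I, and at least $\omega_i/R^4$ for type II. By Proposition~\ref{prop:charge}, it suffices to charge the linked pairs in each family with $\beta\ll x/R$.

A pair with $d_j>e^{2R}d_i$ is charged to $i$. For a given $q$ there are at most $xe^{-2R}/d_i$ such $j$, because each has its own $q$-witness. So these pairs cost $i$ at most $\omega_ixe^{-2R}\le x/R$. From now on we consider only pairs with $e^{-2R}\le d_j/d_i\le e^{2R}$. For fixed $i$ and $q$, the total cost of the pairs $\{i,j\}$ linked by $q$ in which $j$ has at least $\mu$ distinct $q$-witnesses is at most
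\begin{equation}\label{eq:cost}
\frac1\mu\sum_{E\le xe^{2R}/d_i}\min\Bigl(d_i,\frac xE\Bigr)\ll\frac{xR}\mu .
\end{equation}

\underline{Case 1: type I.} Charge each pair to a member $i$ with the smaller value of $\omega$. By \eqref{eq:cost}, the total is $\ll\omega_i\cdot xR/(\omega_iR^{10})\ll x/R$.

\underline{Case 2: type II, linked by a prime $q\le\sqrt x$.} Charge in the same way. The total is $\ll(\omega_i/R^8)\cdot xR^5/\omega_i\ll x/R$.

\underline{Case 3: type II, linked by a large prime $q$.} By construction, $x/d_j$ is at least as large as some top prime of $j$. Hence every large prime $u\ne q$ of $j$ which is not top is a $q$-witness of $j$, and there are at least $\omega_j/4$ such primes. We restrict the sum in \eqref{eq:cost} to primes in $(\sqrt x,x]$. For fixed $i$, $q$ and $\mu$, the pairs with $\omega_j\ge\mu$ then have total cost
\begin{equation}\label{eq:primecost}
\ll\frac{xR}{L\mu}.
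\end{equation}
If $R=\ell^4$, we charge as before, and the total is $\ll xR/L\ll x/R$.

Now let $R=2L$. Call a large prime of $i$ \emph{special} if it is top, or if it is the only large prime of $i$ in its dyadic interval. There are $O(\omega_i/R^3)$ special primes. Suppose first that $q$ is special for $i$. If $\omega_j\ge\omega_i/R$, charge the pair to $i$, and otherwise charge it to $j$. By \eqref{eq:primecost}, the totals are $O(x/R^2)$ and $O(x/R)$, respectively.

Suppose finally that $q$ is special for neither member, and let $(T,2T]$ be its dyadic interval. Charge the pair to a member $i$ which has no more large primes in this interval than the other one, say $a\ge2$ of them. By \eqref{eq:unique}, two members sharing $q$ share no other large prime. Hence $q$ gives at most $\pi(2T)/(a-1)$ pairs charged to $i$, and the whole interval gives at most $2\pi(2T)$. Since $T<q\le x/d_i$, summing over the intervals gives $O(x/(d_iL))$ pairs. Each costs at most $d_i$.
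\end{proof}

For the remainder of the proof we put
\[
W:=(2L)^{30},\qquad R_0:=\lceil100\ell\rceil,\qquad\Lambda:=\exp(\ell^3).
\]

\begin{prop}\label{prop:few}
All but $O(\ell^3x/L)$ hard $i$ have the following properties:
\begin{itemize}
\item[(R1)] $\omega_i<W$;
\item[(R2)] every critical divisor $T$ of $s_i$ satisfies $\Omega(T)<R_0$.
\end{itemize}
\end{prop}

\begin{proof}
For (R1), apply Lemma~\ref{lem:many} with $R=2L$. Here $x^{1/R}<2$ and $\omega_i\le x\le e^R$.

Suppose that $i$ satisfies (R1) but not (R2). By Lemma~\ref{lem:greedy}, it has a critical divisor with at least $R_0$ prime factors which is near or attached to a gap. We have
\[
\sum_{\substack{n\le x^2\\ \Omega(n)\ge R_0-1}}\frac1n\le\Bigl(\frac23\Bigr)^{R_0-1}\prod_{p\le x^2}\Bigl(1-\frac3{2p}\Bigr)^{-1}\ll L^{-35}.
\]
Thus the divisor is near for $O(xL^{-35})$ values of $i$. The other $i$ form a marked family. By Lemma~\ref{lem:witness}, each member $j$ with $q\mid s_j/d_j$ has a $q$-witness $E$ with $\Omega(E)\ge R_0-1$, and $d_j\le x/E$. Hence all the pairs containing a given member have total cost $O(WxL^{-35})$. Now apply Proposition~\ref{prop:charge}.
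\end{proof}

\section{A random descent}\label{Sec:Descent}

In this section, we make a second use of disjointness, which does not depend on the existence of gaps. It is based on the following splitting step.

\begin{lem}\label{lem:split}
Suppose that $B\subseteq\Gamma$ are cosets in $G$, and put $b:=|\Gamma|/|B|$. There is a random coset $\Gamma'\subseteq\Gamma$ such that the following assertions hold for every coset $A\subseteq\Gamma$ disjoint from $B$, where $a:=|\Gamma|/|A|$:
\begin{enumerate}[{\rm (a)}]
\item The expectation of $|A\cap\Gamma'|/|\Gamma'|$ is $1/a$.
\item $A$ meets $\Gamma'$ with probability at most $1/2$.
\item If $A$ meets $\Gamma'$, then the integer $a':=|\Gamma'|/|A\cap\Gamma'|$ satisfies $a'\le a$ and $a\mid a'b$.
\end{enumerate}
\end{lem}

\begin{proof}
After a translation, $\Gamma$ is a subgroup. Write $A=\alpha U=U'\alpha$ and $B=\beta V=V'\beta$ with subgroups $U,U',V,V'$ of $\Gamma$. With probability $1/2$ let $\Gamma'$ be a uniformly random coset $\gamma V$, and otherwise let it be a uniformly random coset $V'\gamma$. Assertion (a) is clear.

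(b): In the two cases, $A$ meets $\Gamma'$ with probability $|UV|/|\Gamma|$ and $|U'V'|/|\Gamma|=|U\alpha^{-1}\beta V|/|\Gamma|$, respectively. Since $A\cap B=\emptyset$, the double cosets $UV$ and $U\alpha^{-1}\beta V$ are distinct. So the two probabilities have sum at most $1$.

(c): In the first case $a'=[V:U\cap V]\le a$ and $a'b=[\Gamma:U\cap V]$. The second case is the same, with $U'$ and $V'$.
\end{proof}

\begin{defi}
A divisor $D\le x$ of $s_i$ is \emph{maximal} if $Dp>x$ for every prime $p\mid s_i/D$. A hard $i$ is \emph{regular} if it satisfies (R1), (R2) and
\begin{itemize}
\item[(R3)] every maximal divisor of $s_i$ is at least $x/\Lambda$.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:regular}
All but $O(\ell^3x/L)$ hard $i$ are regular.
\end{prop}

\begin{proof}
Let $F$ be the set of hard $i$ which satisfy (R1) and (R2) and have a maximal divisor $D_i<y:=x/\Lambda$. By Proposition~\ref{prop:few}, it suffices to show that $|F|\ll x/L$.

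We run a random process whose state consists of a coset $\Gamma$, a set $P$ of primes not exceeding $x$, and a set of \emph{active} members of $F$. Initially $\Gamma=G$, $P=\emptyset$, and all members are active. An active $C_i$ always meets $\Gamma$. For active $i$ we put
\[
m_i:=\frac{|\Gamma|}{|C_i\cap\Gamma|},\qquad w_i:=\frac{n_i}{m_i},
\]
and we let $e_i$ be the largest divisor of $n_i$ composed of primes in $P$. As long as there is an active member, a step consists of the following three actions.
\begin{enumerate}[{\rm (i)}]
\item Choose an active $j$, and add to $P$ all primes $p\le x$ which divide $n_jm_j$.
\item \emph{Retire} every active $i$ such that $P$ now contains a prime factor of $s_i/D_i$. Such an $i$ ceases to be active and keeps its present weight $w_i$ forever. Note that $j$ is retired.
\item Replace $\Gamma$ by the random coset given by Lemma~\ref{lem:split} for $B=C_j\cap\Gamma$. An active $i$ such that $C_i$ misses the new coset ceases to be active and has weight $0$ forever.
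\end{enumerate}

We claim that between steps every active $i$ satisfies
\begin{equation}\label{eq:invariant}
e_i\mid D_i,\qquad (n_i/e_i)\mid m_i,\qquad m_i\le n_i .
\end{equation}
The first relation is ensured by (ii), and the third by Lemma~\ref{lem:split}(c). For the second, note that before a step $m_j=b\,n_j/e_j$ with an integer $b\le e_j\le x$. Thus every prime $p>x$ dividing $m_j$ divides $n_j$, and hence divides no other $n_i$. After (i), the new value of $n_i/e_i$ is therefore coprime to $m_j$ for $i\ne j$. It divides the new $m_i$ by Lemma~\ref{lem:split}(c). This proves \eqref{eq:invariant}. It also shows that $w_i\le e_i\le x$, and that a step adds at most $W+4L$ primes to $P$.

Stop after $t:=\lceil\log_2x\rceil+1$ steps, or earlier if no member is active. By Lemma~\ref{lem:split}(a), the final weight of each $i$ has expectation $1$. By Lemma~\ref{lem:split}(b), $i$ is still active with probability at most $2^{-t}\le1/(2x)$. It follows that
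\begin{equation}\label{eq:retired}
\E\sum_{i\text{ retired}}w_i\ge|F|/2 .
\end{equation}

Now fix an outcome, and let $P$ denote the final set of primes, so that $|P|\le L^{O(1)}$. Suppose that $i$ was retired because of the prime $p\mid s_i/D_i$. Then $D_ip>x$, so $D_ip$ is a multiple of a critical divisor. Write this divisor as $A_iB_i$, where $A_i$ is composed of primes in $P$ and $B_i$ of primes outside $P$. Then $B_i\mid D_i$. By \eqref{eq:invariant}, applied just before the step in which $i$ was retired, $B_iw_i\le B_ie_i\le D_i<y$. By (R2), there are at most $(|P|+1)^{R_0}=\exp(O(\ell^2))$ possibilities for $A_i$. The pairs $(A_i,B_i)$ are distinct by \eqref{eq:unique}. Hence
\[
\sum_{i\text{ retired}}w_i\le\exp(O(\ell^2))\sum_{B\le y}\frac yB\le x\exp\bigl(O(\ell^2)-\ell^3\bigr).
\]
Together with \eqref{eq:retired}, this finishes the proof.
\end{proof}

\section{A thin set of integers}\label{Sec:Thin}

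In this section, we show that (R3) forces $s_i$ to have a critical divisor with an unusual factorization. Put $\kappa:=\lfloor\sqrt\ell\rfloor$, and let $\tau$ range over the powers of $1+3/\kappa$ which lie in $[\ell^4,L/10]$. Consider the pairwise disjoint sets of primes
\[
I_\tau:=\{p\mid\tau<\log p\le\tau+\tau/\kappa\},\qquad
I'_\tau:=\{p\mid\tau+2\tau/\kappa<\log p\le\tau+3\tau/\kappa\}.
\]

\begin{defi}
An integer has a \emph{close pair at $\tau$} if it has a prime factor in $I_\tau$ and one in $I'_\tau$. Let $\cS_1$ be the set of positive integers having a close pair at no more than one $\tau$. Let $\cS_2$ be the set of positive integers whose $e^{4\tau/\kappa}$-smooth part is at least $e^{\tau/2}$ for some $\tau$. Put $\cS:=\cS_1\cup\cS_2$.
\end{defi}

\begin{lem}\label{lem:sieve}
There is an absolute $c_1>0$ with the following property. Suppose that $\sqrt x\le T\le40x$, that $2\le y_1\le y_2\le x$, and that $\eta:=\log y_1/\log y_2\ge L^{-0.9}$. Then the number of $n\le T$ in $\cS$ with no prime factor in $(y_1,y_2)$ is $O(\eta Te^{-c_1\sqrt\ell})$.
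\end{lem}

\begin{proof}
We begin with $\cS_2$. Fix $\tau$ and put $y:=e^{4\tau/\kappa}$. Apply Theorem~\ref{thm:HR} with $\psi(p)=0$ for $p\in(y_1,y_2)$, $\psi(p)=p^{1/(2\log y)}$ for all other $p\le y$, and $\psi(p)=1$ otherwise. By Mertens' estimates, $\sum_{n\le T}\psi(n)\ll\eta T$. The integers to be counted for this $\tau$ satisfy $\psi(n)\ge e^{\kappa/16}$, and there are $O(\kappa\ell)$ values of $\tau$.

Let $\mathcal A$ be the set of integers to be counted in $\cS_1$. It is closed under taking divisors. By Chebyshev's estimate,
\[
\sum_{n\in\mathcal A}\log n\le\sum_{m\in\mathcal A}\ \sum_{p^\nu\le T/m}\log p\ll T\sum_{m\in\mathcal A}\frac1m .
\]
Consider a random integer composed of primes $p\le T$, which takes the value $m$ with probability proportional to $1/m$. The events that the various $p$ divide it are independent and have probabilities $1/p$. The last sum is $O(\log T)$ times the probability that this integer lies in $\cS_1$ and has no prime factor in $(y_1,y_2)$.

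The second condition has probability $O(\eta)$. Since $\eta\ge L^{-0.9}$, there are $\gg\kappa\ell$ values of $\tau$ for which $I_\tau\cup I'_\tau$ avoids $(y_1,y_2)$. At each of them, independently, a close pair occurs with probability of exact order $\kappa^{-2}$. The probability that this happens at most once is $O(e^{-c_2\ell/\kappa})$ for some $c_2>0$. Hence $|\mathcal A|\ll\sqrt T+\eta Te^{-c_2\ell/\kappa}$, which suffices.
\end{proof}

\begin{prop}\label{prop:thin}
If $i$ is regular, then $s_i$ has a critical divisor $T$, near or attached to a gap, such that $T\in\cS$ and $T/q\in\cS$ for every prime $q\mid T$.
\end{prop}

\begin{proof}
We write critical divisors as $Ep$, with $p$ the least prime factor. Suppose first that $E$ never has a close pair. Then all critical divisors, and all of their divisors, lie in $\cS_1$. Lemma~\ref{lem:greedy} supplies $T$.

Otherwise, choose a critical divisor $Ep$ such that $E$ has prime factors $b\in I_\tau$ and $b'\in I'_\tau$. Since $\tau/\kappa>\ell^3$, we have
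\[
b'>\Lambda b,\qquad\Lambda b'/b\le y:=e^{4\tau/\kappa}.
\]
Put $\xi:=x/E$, so that $1\le\xi<p$. Let $q_1\le q_2\le\cdots$ be the prime factors of $s_i/E$, with multiplicity. One of them is $p$. For a prime $u\mid E$, let $Q(u)$ be the longest initial product $q_1\cdots q_t$ which does not exceed $u\xi$.

We claim that $Q(u)>\xi$. Otherwise $Q(u)<p$, so $q_{t+1}$ exists and $q_{t+1}\le p\le u$, and the product could be extended. It follows that $Q(u)E/u$ is a maximal divisor of $s_i$. By (R3),
\[
u\xi/\Lambda\le Q(u)\le u\xi .
\]
In particular $Q(b')>b\xi\ge Q(b)$. Hence the prime $q$ which follows the initial product $Q(b)$ exists, and $q\le Q(b')/Q(b)\le y$. The number $Q(b)q$ is $y$-smooth, and $Q(b)q\cdot E/b$ is a divisor of $s_i$ greater than $x$. Let $T_0$ be a critical divisor dividing it. As $E/b\le x/b$, the $y$-smooth part of $T_0$ exceeds $b>e^\tau$.

Apply Lemma~\ref{lem:greedy} to $T_0$ divided by its least prime factor, and let $T$ be the result. Even after the deletion of one prime factor, the $y$-smooth part of $T$ is at least $e^\tau/y^2\ge e^{\tau/2}$.
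\end{proof}

\section{Crowded blocks}\label{Sec:Blocks}

Lemma~\ref{lem:many} says nothing about indices with a moderate number of relevant primes, many of which are small. In this section, we study these indices.

A \emph{block} is an interval $(\sqrt Z,Z]$ with $Z=2^{2^a}\le x^{2/\ell^4}$ for an integer $a\ge0$. There are $O(\ell)$ blocks, and they cover the primes below $x^{1/\ell^4}$. Let $F(Z,h)$ be the set of regular $i$ which have at least $h$ distinct relevant primes in $(\sqrt Z,Z]$.

\begin{lem}\label{lem:block}
Suppose that $h\ge6R_0$ and $i\in F(Z,h)$. Let $S$ be the $Z$-smooth part of $s_i$, so that $S\ge Z^{h/2}$. The following assertions hold:
\begin{enumerate}[{\rm (a)}]
\item If $B\mid s_i/S$ and $B\le x/Z^{R_0}$, then $BS\le x$.
\item A critical divisor which has a prime factor $p\le Z$, or which is attached to a gap, has no prime factor in $(Z^{R_0},Z^{h/3})$.
\item $s_i$ has a divisor $E\in(x/Z^{R_0^2},x]$ all of whose prime factors are at least $Z^{h/3}$. Moreover, $Z^{h/3}\le x$.
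\end{enumerate}
\end{lem}

\begin{proof}
(a): Otherwise $BS$ is a multiple of a critical divisor whose $Z$-smooth part exceeds $Z^{R_0}$. This contradicts (R2).

(b): Suppose that the critical divisor $T$ has a prime factor $p\le Z$. By (R2), its largest $Z$-rough divisor $B$ lies in $(x/Z^{R_0},x]$. If $u>Z^{R_0}$ is a prime factor of $T$, then (a) applies to $B/u$ and gives $u\ge SB/x\ge Z^{h/2-R_0}\ge Z^{h/3}$. If $T$ is $Z$-rough and attached to a gap $d$, then $S\mid d$, and all prime factors of $T$ exceed $d$.

(c): Since the block contains a relevant prime, some critical divisor has a prime factor $p\le Z$. Delete from it all prime factors not exceeding $Z^{R_0}$, and use (R2) and (b). The result $E$ is greater than $1$, because $Z^{R_0^2}<x$.
\end{proof}

Put $M(x):=\sup_{1\le t\le x}f(t)/t$. This is finite by Proposition~\ref{prop:easy}. When a block is very crowded, we can compare our system with systems for a much smaller value of $x$.

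\begin{prop}\label{prop:crowded}
If $h$ is an integer greater than $L^{0.9}$, then $|F(Z,h)|\ll M(\sqrt x)\,xL^{-0.8}$.
\end{prop}

\begin{proof}
Assume that $F:=F(Z,h)$ is nonempty, and put $Y:=Z^{R_0^2}$. By Lemma~\ref{lem:block}(c), $\log Z\le3L^{0.1}$. Hence $2^{R_0^2}\le Y\le\exp(L^{0.2})$. For every $i\in F$, fix a divisor $E_i$ as in Lemma~\ref{lem:block}(c).

We first define a second divisor $D_i$. Write $s_i=Sr_1r_2\cdots$, where $S$ is the $Z$-smooth part and $r_1\le r_2\le\cdots$ are primes. Regard $E_i$ as a subproduct of $r_1r_2\cdots$, with first factor $r_{t_0}$. Among the pairs $(B,t)$ satisfying
\[
B\mid r_{t+1}r_{t+2}\cdots,\qquad B\le x/Z^{R_0},\qquad BSr_1\cdots r_t>x,
\]
choose one with $t$ minimal. The pair $(E_i/r_{t_0},t_0)$ qualifies because $S>Y$, and $t\ge1$ by Lemma~\ref{lem:block}(a). Put $D_i:=Sr_1\cdots r_{t-1}$. By minimality,
\[
D_iE_i\mid s_i,\qquad B\le x/D_i,\qquad Br_t>x/Z^{R_0}.
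\]
Let $q$ be a prime factor of $s_i/D_i$. Put $B':=B$ if $q\nmid B$, and $B':=Br_t/q$ otherwise. Then $B'\le x/D_i$, $B'q\mid s_i/D_i$ and $B'q>x/Z^{R_0}$. Multiplying $B'q$ by $2R_0$ of the prime factors of $s_i$ in the block gives a divisor of $s_i$ greater than $x$. Write $F_D:=\{i\in F\mid D_i=D\}$. By \eqref{eq:unique}, for every $D$ and every prime $q$,
\begin{equation}\label{eq:spread}
|\{i\in F_D\mid q\text{ divides }s_i/D\}|\le xZ^{2R_0}/D\le xY/D .
\end{equation}

Call $D$ \emph{popular} if $|F_D|\ge xY^5/D$. Every $D_i$ is at most $x$ and has $h$ distinct prime factors in the block. The number of $i$ for which $D_i$ is not popular is therefore at most
\[
xY^5\cdot\frac{1+L}{h!}\Bigl(\sum_{\sqrt Z<p\le Z}\frac1p\Bigr)^h\ll\frac xL .
\]

Fix $E\in(x/Y,x]$. We claim that at most $f(x/E)$ members have $E_i=E$ and a popular $D_i$. Suppose to the contrary that $I$ is a set of $f(x/E)+1$ such members. Then $|I|\le23Y^2$ by Proposition~\ref{prop:easy}. Since $D_iE\mid n_i$, we have $\gcd(D_i,D_j)\le x/E$ for distinct $i,j\in I$.

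For each $i\in I$ in turn, choose $i'\in F_{D_i}$ such that $s_{i'}/D_i$ is coprime to all $D_j$ with $j\in I$, and to all previously chosen $s_{j'}$. At most $2|I|(W+2L)<Y^4$ primes have to be avoided, so this is possible by \eqref{eq:spread}. The chosen members are distinct, since $s_{i'}/D_i>1$. They satisfy
\[
\gcd(n_{i'},n_{j'})=\gcd(D_i,D_j)\le x/E\qquad(i\ne j),
\]
contrary to the definition of $f(x/E)$. This proves the claim.

Consequently, $|F|\ll x/L+M(\sqrt x)\sum_Ex/E$, where $E\in(x/Y,x]$ has no prime factor below $Z^{h/3}$. By Theorem~\ref{thm:HR}, each dyadic interval contributes $O(1/(h\log Z))$ to $\sum_E1/E$. Thus $\sum_E1/E\ll R_0^2/h\ll L^{-0.8}$.
\end{proof}

\section{Proof of the main theorem}\label{Sec:Proof}

In this section, we count the regular $i$ and deduce Theorem~\ref{thm:main}.

\begin{prop}\label{prop:hard}
The number of hard $i$ is $O\bigl(x/\ell+M(\sqrt x)\,x/\sqrt L\bigr)$.
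\end{prop}

\begin{proof}
By Proposition~\ref{prop:regular}, we need only count regular $i$. Discard the $O(x/\ell)$ values of $i$ covered by Lemma~\ref{lem:many} with $R=\ell^4$. Since $W\le e^{\ell^4}$, every remaining $i$ either has $\omega_i<\ell^{120}$, or has more than $\omega_i/\ell^{40}$ relevant primes below $x^{1/\ell^4}$. By considering a block with the largest number of relevant primes, we can distribute these $i$ into $O(\ell^2)$ classes of the following kind. Each class is contained in some $F(Z,h)$, where $h<W$ is zero or a power of $2$, and its members satisfy
\begin{equation}\label{eq:omega}
\omega_i\ll\ell^{120}(h+1).
\end{equation}
By Proposition~\ref{prop:crowded}, the classes with $h>L^{0.9}$ contribute $O(M(\sqrt x)\,x/\sqrt L)$ in total.

Fix a class with $h\le L^{0.9}$. For each member, choose a critical divisor as in Proposition~\ref{prop:thin}. By \eqref{eq:unique} and Lemma~\ref{lem:sieve} with $y_1=y_2=2$, this divisor is near for only $O(xe^{-c_1\sqrt\ell})$ members. The others form a marked family.

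Put $(y_1,y_2):=(Z^{R_0},Z^{h/3})$ if $h\ge6R_0$, and $y_1=y_2:=2$ otherwise. In both cases
\[
L^{-0.9}\le\frac{\log y_1}{\log y_2}\ll\frac\ell{h+1}.
\]
By Lemmas~\ref{lem:witness} and~\ref{lem:block}, we have $y_2\le x$, and every member $j$ with $q\mid s_j/d_j$ has a $q$-witness which lies in $\cS$ and has no prime factor in $(y_1,y_2)$.

Charge each linked pair to a member $i$ with the smaller gap. The witnesses of the other member are then at most $x/d_i$, and $x/d_i\ge\sqrt x$. By Lemma~\ref{lem:sieve} and \eqref{eq:omega}, the total cost charged to $i$ is
\[
\ll\omega_i\cdot d_i\cdot\frac x{d_i}\cdot\frac\ell{h+1}\,e^{-c_1\sqrt\ell}\ll\ell^{121}e^{-c_1\sqrt\ell}x .
\]
By Proposition~\ref{prop:charge}, the class has $O(\ell^{124}e^{-c_1\sqrt\ell}x)$ members. The sum over all such classes is $O(x/\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:easy} and~\ref{prop:hard},
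\begin{equation}\label{eq:final}
\frac{f(x)}x\le1+O\Bigl(\frac1\ell\Bigr)+O\Bigl(\frac{M(\sqrt x)}{\sqrt L}\Bigr).
\end{equation}
In particular, there is $x_0$ such that $f(x)/x\le2+M(\sqrt x)/2$ for all $x\ge x_0$. As $M$ is finite and nondecreasing, it follows that $M(x)\le\max(M(x_0),4)$ for all $x$. Now \eqref{eq:final} gives
\[
f(x)\le x+O(x/\log\log x).
\]

Given a disjoint system of $k$ cosets, let $x$ be the largest of the numbers $\gcd(n_i,n_j)$ with $i\ne j$. We may assume that $x<k$ and, by enlarging $c$, that $k$ is large. Then $x$ is large by Proposition~\ref{prop:easy}, and $k\le f(x)\le x+O(k/\log\log k)$.
\end{proof}

\section{Applications to lattices and permutation groups}\label{Sec:Appl}

We conclude with two special forms of Theorem~\ref{thm:main}. The first is the case $G=\Z^d$.

\begin{cor}
Among any $k$ pairwise disjoint translates of sublattices of finite index in $\Z^d$, there are two whose determinants have greatest common divisor at least $(1-o(1))k$ as $k\to\infty$, uniformly in $d$.
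\end{cor}

\begin{cor}
For every $\varepsilon>0$ there is $k_0$ with the following property. Suppose that a group $G$ acts transitively on finite sets $X_1,\ldots,X_k$, where $k\ge k_0$, and that $\gcd(|X_i|,|X_j|)\le(1-\varepsilon)k$ for all $i\ne j$. Then, for any choice of points $u_i,v_i\in X_i$, there is $g\in G$ such that $gu_i=v_i$ for at least two values of $i$.
\end{cor}

\begin{proof}
The set $\{g\in G\mid gu_i=v_i\}$ is a coset of index $|X_i|$. By Theorem~\ref{thm:main}, these cosets cannot be pairwise disjoint.
\end{proof}

\end{document}
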